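\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ek}{\mathbb E_k}
\newcommand{\Pk}{\mathbb P_k}
\newcommand{\Mk}{\mathbb M_k}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\EM}[1]{\mathsf{EM}(#1)}
\newcommand{\lop}{\widehat H}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\embed}{\rightarrowtail}
\newcommand{\bisim}{\leftrightarrow}
\newcommand{\tr}{\mathfrak t}

\title{Short proofs of the comonadic Feferman--Vaught--Mostowski\\ and Courcelle theorems}
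\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jakl, Marsden and Shah showed that an operation on structures preserves the back-and-forth equivalence of a game comonad whenever it has a Kleisli law satisfying two axioms. We give a short, self-contained proof of this Feferman--Vaught--Mostowski (FVM) theorem in its original generality. The proof compares two decompositions of a single path, and does without the lemma on transporting minimal decompositions that underlies the original argument.

Secondly, we show that for the usual game comonads every open pathwise-embedding has a section through any given path. As functors preserve sections, the theorem then follows in three lines, with neither the first axiom nor the minimality requirement of the second. We finish by deducing the abstract Courcelle theorem of the same authors.
\end{abstract}

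\section{Introduction}

The Ehrenfeucht--Fra\"iss\'e, pebble and bisimulation games can each be described by a comonad on relational structures~\cite{ADW17,AS21}. The plays in a structure form its cofree coalgebra. Duplicator wins the game on two structures when their cofree coalgebras are joined by a span of open pathwise-embeddings, a variant of the open maps of Joyal, Nielsen and Winskel~\cite{JNW96}. The categories of coalgebras that arise are studied axiomatically in~\cite{AR23,JR26}.

An FVM theorem~\cite{Mos52,FV59} says that an operation on structures respects a logical equivalence. Jakl, Marsden and Shah~\cite{JMS22} proved such a theorem for comonads in general. They lift the operation to coalgebras along a Kleisli law, and give two axioms under which the lifted functor preserves open pathwise-embeddings. One axiom asks that embeddings be preserved. The other asks that every path in a composite have a minimal decomposition into paths of the components. The theorem is developed further in~\cite{JMS25}, where the axioms are interpreted in terms of parametric relative right adjoints.

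Our aim is a simpler proof. The argument in~\cite{JMS22} first establishes that pathwise-embeddings transport minimal decompositions, using minimality in both the domain and the codomain. It then relates the minimal decompositions of three paths. We show that the transport lemma is unnecessary. One may decompose the given paths arbitrarily, and appeal to minimality once, in the codomain. The lifting problem to be solved then factors through the image of a lifting problem for the original morphism. Factoring through the image of a functor is an established way of showing that it preserves open maps, notably in the work of Cheng and Nielsen on factorisable functors~\cite{CN96}; see~\cite{CW97} for related results on presheaves.

Secondly, we give a different argument for coalgebras that are glued together from trees of paths, as those of the three game comonads are. Here open pathwise-embeddings have enough sections to solve all their lifting problems. This idea is close to the locally invertible pairs by which Abramsky and Shah characterise back-and-forth equivalence~\cite{AS18}. It yields an FVM theorem under a single, weaker axiom, and covers operations such as transitive closure that do not preserve embeddings.

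Finally, we derive the abstract Courcelle theorem of~\cite{JMS22}. This last step is the classical evaluation of a term in a finite algebra~\cite{Cou90,Mak04}, and is not new. Every step from the axioms to the algorithm is proved below, including the standard categorical facts. We do not revisit the applications in~\cite{JMS22}, namely the encoding of monadic second-order logic and the verification of the axioms for particular graph operations.

\section{Preliminaries}
\label{s:prelim}

Only elementary category theory is needed. Our terminology follows~\cite{JMS22}.

\subsection{Comonads and their coalgebras}
\label{s:comonads}

Let $(\C,\eps,\delta)$ be a comonad on a category $\CC$. A \emph{coalgebra} is a pair $(A,\alpha)$ with $\alpha\colon A\to\C A$ satisfying $\eps\circ\alpha=\id$ and $\delta\circ\alpha=\C\alpha\circ\alpha$. A morphism $(A,\alpha)\to(B,\beta)$ is a morphism $f\colon A\to B$ with $\beta\circ f=\C f\circ\alpha$. These form the category $\EM\C$. For any comonad we write $F$ for the \emph{cofree} functor, given by $FA=(\C A,\delta_A)$ and $Ff=\C f$. It is right adjoint to the forgetful functor. Thus a coalgebra morphism $z\colon(Z,\zeta)\to FA$ is determined by $\eps\circ z$, as $z=\C(\eps\circ z)\circ\zeta$.

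The following examples play no part in the general theorems. For a relational structure $A$, the universe of $\Ek A$ is the set of non-empty words over $A$ of length at most $k$. The counit takes the last letter of a word, and $\delta$ lists its prefixes. Words are related if they are pairwise comparable in the prefix order and their last letters are related in $A$. In $\Pk A$ the length is unbounded and each letter carries a pebble from $\{1,\dots,k\}$. Whenever one word in a related tuple is a prefix of another, its last pebble must not occur in the remainder of the other. The modal comonad $\Mk$ unravels a pointed Kripke structure to depth $k$.

The coalgebras of these comonads are described in~\cite[section~9]{AS21}, see also~\cite[section~3.1]{JR26}. Each is a structure with a forest order, in which $\alpha(y)$ lists the finite chain ${\downarrow}y$ of elements up to $y$. We call these chains \emph{branches}, and for $\Ek$ and $\Pk$ we count the empty set as a branch too. The entries of any related tuple lie on one branch. The morphisms are the homomorphisms that preserve order and height, as well as pebbles for $\Pk$ and the root for $\Mk$.

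\subsection{Factorisation systems}

A \emph{proper factorisation system} consists of a class of epimorphisms, the \emph{quotients}, and a class of monomorphisms, the \emph{embeddings}, written $\embed$. Both classes contain the isomorphisms and are closed under composition. Every morphism is a quotient followed by an embedding. Moreover, if $v\circ q=m\circ u$ with $q$ a quotient and $m$ an embedding, there is a \emph{diagonal} $d$ with $d\circ q=u$ and $m\circ d=v$. For relational structures, the embeddings are the injective homomorphisms that reflect relations.

We often use \emph{cancellation}: if $g\circ f$ is an embedding, then so is $f$. Indeed, factor $f=m\circ q$. The square $(g\circ m)\circ q=(g\circ f)\circ\id$ has a diagonal, so the epimorphism $q$ has a retraction and is invertible.

A coalgebra morphism is called an embedding if its underlying morphism is one. The next fact is part of the standard lifting of factorisation systems, which goes back to Linton~\cite{Lin69}.

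\begin{lemma}
\label{l:equalisers}
If a comonad $\D$ preserves embeddings, then every equaliser in $\EM\D$ is an embedding.
\end{lemma}

\subsection{Paths and back-and-forth equivalence}

A coalgebra is a \emph{path} if the embeddings into it, up to isomorphism, form a finite chain. A \emph{path embedding} is an embedding whose domain is a path. A coalgebra morphism $f\colon X\to Y$ is a \emph{pathwise-embedding} if $f\circ e$ is an embedding for each path embedding $e$ into $X$. It is \emph{open} if, for every commutative square
\[
\begin{tikzcd}
P \rar[tail]{e} \dar[tail,swap]{h} & X \dar{f}\\
Q \rar[tail,swap]{g} \ar[dashed]{ur}{d} & Y
\end{tikzcd}
\]
in which $e$, $g$ and $h$ are path embeddings, there is a \emph{filler} $d$ with $d\circ h=e$ and $f\circ d=g$. We write $A\bisim_\C B$ if there is a span $FA\leftarrow R\to FB$ of open pathwise-embeddings in $\EM\C$.

\begin{lemma}
\label{l:compose}
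Isomorphisms are open pathwise-embeddings, and so are composites of open pathwise-embeddings.
\end{lemma}

\section{Comonadic FVM theorems}

\subsection{A motivating example}

Consider disjoint unions and the comonad $\Ek$. On coalgebras, this operation sends two forests $X_1,X_2$ to the forest of interleavings of a branch of $X_1$ with a branch of $X_2$. Let $f_i\colon X_i\to Y_i$ be open pathwise-embeddings. Suppose that $w$ is an interleaving over $X_1,X_2$, and that $v$ extends its image over $Y_1,Y_2$. Openness asks us to lift $v$ to an extension of $w$.

Split $v$ into branches $n_1,n_2$, and split the image of $w$ into branches $l_1,l_2$. Each $l_i$ is an initial part of $n_i$, and $w$ provides a lift of it. As $f_i$ is open, this lift extends to $n_i$. It remains to interleave the two results in the pattern of $v$. The only comparison of branches was that of $l_i$ with $n_i$, and it took place in the codomain. Section~\ref{s:axioms} carries out this argument in general.

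Even that comparison can be avoided. Extend the lift of $l_i$ to a section of $f_i$, defined on the whole of $Y_i$. The two sections act on interleavings, and lift every $v$ at once. This is the argument of section~\ref{s:sections}.

\subsection{Lifting operations to coalgebras}
\label{s:lifting}

We adopt the standing assumptions of~\cite{JMS22}. The categories $\CC_1,\dots,\CC_r$ and $\CD$ have proper factorisation systems, and carry comonads $\C_1,\dots,\C_r$ and $\D$ that preserve embeddings. The category $\EM\D$ has equalisers of \emph{reflexive pairs}, that is, of parallel pairs with a common retraction.

Put $\CC=\prod_i\CC_i$ and $\C=\prod_i\C_i$, so that $\EM\C=\prod_i\EM{\C_i}$. A tuple is called an embedding, a path or an open pathwise-embedding if all its components are. Fillers for such tuples are found componentwise, so we may treat an $r$-ary operation as unary.

Fix a functor $H\colon\CC\to\CD$ and a \emph{Kleisli law} for it. This is a natural transformation $\kappa\colon\D H\to H\C$ such that
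\begin{description}
\item[(F1)] $H\eps_A\circ\kappa_A=\eps_{HA}$,
\item[(F2)] $H\delta_A\circ\kappa_A=\kappa_{\C A}\circ\D\kappa_A\circ\delta_{HA}$.
\end{description}
The coalgebra morphisms $\lambda_A=\D\kappa_A\circ\delta_{HA}\colon FHA\to FH\C A$ are natural in $A$ and satisfy $\eps\circ\lambda_A=\kappa_A$. For a coalgebra $X=(A,\alpha)$, define $\lop X$ as the equaliser
\begin{equation}
\label{eq:lift}
\begin{tikzcd}[column sep=3.5em]
\lop X \rar{\iota_X} & FHA \rar[shift left]{\lambda_A} \rar[shift right,swap]{FH\alpha} & FH\C A.
\end{tikzcd}
\end{equation}
This construction is classical in the dual setting of monads; see~\cite{Jac94,JMS22b}. The following proposition is an instance of the usual split equaliser argument, which is also the core of its verification in~\cite{JMS22}.

\begin{proposition}
\label{p:lift}
The equalisers~\eqref{eq:lift} exist, and define a functor $\lop\colon\EM\C\to\EM\D$ with $\iota_Y\circ\lop f=FHf\circ\iota_X$ for all $f\colon X\to Y$. Moreover, $\lop FA\cong FHA$.
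\end{proposition}

\subsection{Smooth Kleisli laws}
\label{s:smooth}

Equality and set quantifiers are handled by translating structures before the comonad is applied. A \emph{translation} $\tr$ assigns an object of some category to each structure of a given signature. In~\cite{JMS22}, translations and operations on structures are functors on discrete categories, so no conditions on morphisms arise.

\begin{definition}[\cite{JMS22}]
\label{d:smooth}
The Kleisli law $\kappa$ is \emph{smooth} if $\lop$ preserves open pathwise-embeddings.

Let $\tr_1,\dots,\tr_r,\tr$ be translations into $\CC_1,\dots,\CC_r,\CD$. An $r$-ary operation $O$ on structures is \emph{smooth relative to} these translations if there are a functor $H\colon\CC\to\CD$ with a smooth Kleisli law, and morphisms
\[
\theta\colon H(\tr_1A_1,\dots,\tr_rA_r)\to\tr\,O(A_1,\dots,A_r)
\]
for all $A_1,\dots,A_r$, such that each $F\theta$ is an open pathwise-embedding.
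\end{definition}

\begin{proposition}
\label{p:fvm}
\leavevmode
\begin{enumerate}
\item If $\kappa$ is smooth, then $H$ preserves $\bisim$. That is, if $A_i\bisim_{\C_i}B_i$ for all $i$, then $H(A_1,\dots,A_r)\bisim_\D H(B_1,\dots,B_r)$.
\item If $O$ is smooth relative to $\tr_1,\dots,\tr_r,\tr$, and $\tr_iA_i\bisim_{\C_i}\tr_iB_i$ for all $i$, then $\tr\,O(A_1,\dots,A_r)\bisim_\D\tr\,O(B_1,\dots,B_r)$.
\end{enumerate}
\end{proposition}

\begin{remark}
The FVM theorems of~\cite{JMS22} for positive existential and counting logics concern morphisms and isomorphisms in Kleisli categories, and need no smoothness. They hold because $f\mapsto Hf\circ\kappa$ is a functor between these categories: it preserves identities by (F1), and composition by naturality and (F2).
\end{remark}

\subsection{Smoothness from decompositions of paths}
\label{s:axioms}

Let $e\colon P\embed\lop X$ be a path embedding. A \emph{support} of $e$ is a path embedding $m\colon M\embed X$ such that $e$ factors through $\lop m$. Thus a support consists of one path in each component of $X$. In this language, the axioms of~\cite[section~3.5]{JMS22} are as follows.
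\begin{description}
\item[(S1)] $H$ preserves embeddings.
\item[(S2)] Every path embedding $e\colon P\embed\lop X$ has a \emph{least} support, meaning one that factors through every support of $e$.
\end{description}
We can now state the main theorem.

\begin{theorem}[Jakl, Marsden and Shah]
\label{t:main}
If \textup{(S1)} and \textup{(S2)} hold, then $\kappa$ is smooth. Consequently, $H$ preserves $\bisim$.
\end{theorem}

Given a commutative square $g\circ h=\lop f\circ e$, we choose any supports $m$ of $e$ and $n$ of $g$. Then $f\circ m$ and $n$ both support the diagonal of the square. A support below both of them gives a square for $f$, and $\lop$ turns a filler of that square into the filler we want. The details are in appendix~\ref{a:main}.

\begin{remark}
The proof needs only that supports exist, and that any two supports of the same path embedding lie above a third. It works for any choice of the classes of paths.
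\end{remark}

\subsection{Smoothness from sections}
\label{s:sections}

Theorem~\ref{t:main} assumes nothing about how a coalgebra is built from its paths. For game comonads we know much more, and the following property is familiar from arboreal categories~\cite{AR23}.

\begin{definition}
The category $\EM{\C_i}$ is \emph{tree-like} if, for every coalgebra $Y$, the path embeddings into $Y$ form a set up to isomorphism, have a least element under factorisation, and exhibit $Y$ as the colimit of their domains.
\end{definition}

By the definition of paths, the path embeddings below a given one form a finite chain. Hence the path embeddings into $Y$ do form a tree.

\begin{lemma}
\label{l:games}
The categories of coalgebras of $\Ek$, $\Pk$ and $\Mk$ are tree-like and have equalisers.
\end{lemma}

\begin{lemma}
\label{l:section}
Let $f\colon X\to Y$ be an open pathwise-embedding in a tree-like category, and let $m\colon M\embed X$ be a path embedding. Then there is a morphism $s\colon Y\to X$ with $f\circ s=\id$ and $s\circ f\circ m=m$.
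\end{lemma}

Both equations are preserved by every functor. This suggests the following axiom, modelled on the notion of support for nominal sets~\cite{GP02}.
\begin{description}
\item[(S0)] For every path embedding $e\colon P\embed\lop X$ there is a path embedding $m\colon M\embed X$ such that $\lop t\circ e=e$ for all $t\colon X\to X$ with $t\circ m=m$.
\end{description}
Any support of $e$ serves as such an $m$. So (S0) follows from the mere existence of supports, and in particular from (S2).

\begin{theorem}
\label{t:sections}
If each $\EM{\C_i}$ is tree-like and \textup{(S0)} holds, then $\kappa$ is smooth.
\end{theorem}

Axiom (S0) can be checked without computing $\lop$. Write $X=(A,\alpha)$, let $\pi$ be the structure map of the path $P$, and put $x=\eps\circ\iota_X\circ e\colon P\to HA$. Then $\iota_X\circ e=\D x\circ\pi$. Composing the two arrows of~\eqref{eq:lift} with $\eps$ therefore gives
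\begin{equation}
\label{eq:x}
H\alpha\circ x=\kappa_A\circ\D x\circ\pi.
\end{equation}
As $\iota_X$ is monic with cofree codomain, $\lop t\circ e=e$ is equivalent to $Ht\circ x=x$. It thus suffices to read off from~\eqref{eq:x} that $x$ involves only one branch of each component of $X$.

\subsection{Example: transitive closure}
\label{s:tc}

Fix a binary relation symbol $R$, and let $H$ replace the interpretation of $R$ by its transitive closure. This is a functor which leaves underlying sets and functions unchanged. It violates (S1), as the substructure $\{a,c\}$ of $a\to b\to c$ shows.

\begin{proposition}
\label{p:tc}
For $k\geq3$, the identity function on words is a smooth Kleisli law $\Pk H\to H\Pk$.
\end{proposition}

The logical consequence, that transitive closure respects equivalence in infinitary $k$-variable logic, is well known. The example shows that, for game comonads, theorem~\ref{t:sections} is strictly stronger than theorem~\ref{t:main}.

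\section{The comonadic Courcelle theorem}
\label{s:courcelle}

Let $\Sigma$ be a finite set of signatures extending a signature $\tau$. A \emph{$\tau$-presentation over $\Sigma$} consists of finitely many structures, its generators, and finitely many operations of finite arity on structures, all with signatures in $\Sigma$. A well-typed term in the generators and operations evaluates to a structure, and the term \emph{presents} the $\tau$-reduct of that structure.

For each $\sigma\in\Sigma$, let $\C_\sigma$ be a comonad on a category $\CC_\sigma$, and let $\tr_\sigma$ translate $\sigma$-structures into $\CC_\sigma$. Write $A\sim_\sigma B$ for $\tr_\sigma A\bisim_{\C_\sigma}\tr_\sigma B$. We say that $\C_\sigma$ has \emph{finite $\tr_\sigma$-type} if the equivalence relation generated by $\sim_\sigma$ has finitely many classes. In~\cite{JMS22} the relation $\sim_\sigma$ is itself taken to be an equivalence, which we do not need.

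\begin{theorem}[Jakl, Marsden and Shah]
\label{t:courcelle}
Fix a $\tau$-presentation over $\Sigma$ and a class $\Delta$ of $\tau$-structures. Suppose that, for every $\sigma\in\Sigma$,
\begin{enumerate}
\item $\CC_\sigma$ has a proper factorisation system,
\item $\C_\sigma$ preserves embeddings and has finite $\tr_\sigma$-type, and $\EM{\C_\sigma}$ has equalisers of reflexive pairs,
\item the operations of the presentation are smooth relative to the translations for their signatures, and
\item the $\sigma$-structures whose $\tau$-reduct is in $\Delta$ form a class closed under $\sim_\sigma$.
\end{enumerate}
Then there is an algorithm which, given a term, decides whether the structure it presents is in $\Delta$, in time linear in the size of the term.
\end{theorem}

The smooth Kleisli laws required by the third condition can be supplied by either theorem~\ref{t:main} or theorem~\ref{t:sections}.

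\section{Conclusion}

We proved the comonadic FVM theorem from a single comparison of two supports, and recovered the abstract Courcelle theorem from it. For game comonads, sections of open pathwise-embeddings gave a stronger FVM theorem, in which the operation need not preserve embeddings and supports need not be minimal.

The construction of sections relies on gluing a coalgebra from its paths. We have not determined how far (S1) can be weakened when no such gluing is available.

\appendix
\section{Omitted proofs}

\subsection{Proofs for section~\ref{s:prelim}}

\begin{proof}[Proof of lemma~\ref{l:equalisers}]
Let $\iota\colon(E,\omega)\to(B,\beta)$ be an equaliser. Factor its underlying morphism as a quotient $q\colon E\to I$ followed by an embedding $m$. We have $(\beta\circ m)\circ q=\D m\circ(\D q\circ\omega)$, and $\D m$ is an embedding. So there is a diagonal $\gamma\colon I\to\D I$ with $\gamma\circ q=\D q\circ\omega$ and $\D m\circ\gamma=\beta\circ m$. Since $q$ is epic, the equations
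\[
\eps\circ\gamma\circ q=q,\qquad
\delta\circ\gamma\circ q=\D\D q\circ\D\omega\circ\omega=\D\gamma\circ\gamma\circ q
\]
show that $(I,\gamma)$ is a coalgebra. Both $q$ and $m$ are coalgebra morphisms. Again because $q$ is epic, $m$ equalises the given pair, so $m=\iota\circ j$ for some coalgebra morphism $j$. Then $\iota\circ j\circ q=\iota$, whence $j\circ q=\id$. By cancellation $q$ is an embedding, and so is $\iota=m\circ q$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l:compose}]
The claim about isomorphisms is clear, as is the closure of pathwise-embeddings under composition. Let $f,f'$ be open pathwise-embeddings, and let $f'\circ f\circ e=g\circ h$ be a square as in the definition of openness. As $f\circ e$ is an embedding, openness of $f'$ gives $d'$ with $d'\circ h=f\circ e$ and $f'\circ d'=g$. By cancellation $d'$ is an embedding. Openness of $f$ now gives $d$ with $d\circ h=e$ and $f\circ d=d'$, which is the required filler.
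\end{proof}

\subsection{Proofs for sections~\ref{s:lifting} and~\ref{s:smooth}}

\begin{proof}[Proof of proposition~\ref{p:lift}]
We have
\[
FH\eps_A\circ\lambda_A=\id
\qquad\text{and}\qquad
FH\delta_A\circ\lambda_A=\lambda_{\C A}\circ\lambda_A,
\]
because composing these equations with $\eps$ gives (F1) and (F2). By the first, $FH\eps_A$ is a common retraction of the pair in~\eqref{eq:lift}, so the equaliser exists. Both arrows of the pair are natural in $X$. Hence $FHf\circ\iota_X$ factors uniquely through $\iota_Y$, which defines $\lop f$ functorially.

For the cofree coalgebra $FA$, the pair consists of $\lambda_{\C A}$ and $FH\delta_A$. The two equations above say that $\lambda_A$ is a split monomorphism equalising it. Any $z$ that equalises the pair factors through $\lambda_A$, since
\[
z=FH\C\eps_A\circ FH\delta_A\circ z=FH\C\eps_A\circ\lambda_{\C A}\circ z=\lambda_A\circ FH\eps_A\circ z.
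\]
So $\lambda_A$ is an equaliser of the pair, and $\lop FA\cong FHA$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p:fvm}]
The given spans form a span $FA\leftarrow R\to FB$ of open pathwise-embeddings in $\EM\C$. Applying $\lop$ gives
\[
FHA\cong\lop FA\longleftarrow\lop R\longrightarrow\lop FB\cong FHB.
\]
Its legs are open pathwise-embeddings by smoothness and lemma~\ref{l:compose}. For the second item, do this for the translated structures and compose each leg with $F\theta$.
\end{proof}

\subsection{Proof for section~\ref{s:axioms}}
\label{a:main}

\begin{proof}[Proof of theorem~\ref{t:main}]
For an embedding $m\colon M\embed X$, the composite $\iota_X\circ\lop m=FHm\circ\iota_M$ is an embedding by (S1) and lemma~\ref{l:equalisers}. So $\lop$ preserves embeddings, by cancellation.

Let $f\colon X\to Y$ be an open pathwise-embedding and $e\colon P\embed\lop X$ a path embedding. Write $e=\lop m\circ e_0$ for a support $m\colon M\embed X$. Both $e_0$ and $f\circ m$ are embeddings, hence so is $\lop f\circ e=\lop(f\circ m)\circ e_0$. Thus $\lop f$ is a pathwise-embedding.

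Now let $\lop f\circ e=g\circ h$, with path embeddings $h\colon P\embed Q$ and $g\colon Q\embed\lop Y$. Write $g=\lop n\circ g_0$ for a support $n\colon N\embed Y$, and $g\circ h=\lop l\circ l_0$ for the least support $l\colon L\embed Y$. Both $f\circ m$ and $n$ support $g\circ h$, so
\[
f\circ m\circ a=l=n\circ b
\]
for some $a$ and $b$, which are embeddings by cancellation. As $\lop(f\circ m)$ and $\lop n$ are monic, it follows that $e_0=\lop a\circ l_0$ and $g_0\circ h=\lop b\circ l_0$. The given square therefore decomposes as
\[
\begin{tikzcd}[column sep=4.5em,row sep=2.5em]
P \rar{l_0} \dar[swap]{h} & \lop L \rar{\lop(m\circ a)} \dar[swap]{\lop b} & \lop X \dar{\lop f}\\
Q \rar[swap]{g_0} & \lop N \rar[swap]{\lop n} \ar[dashed]{ur}{\lop d} & \lop Y
\end{tikzcd}
\]
with rows $e$ and $g$. Since $f$ is open, there is $d\colon N\to X$ with $d\circ b=m\circ a$ and $f\circ d=n$. Then $\lop d\circ g_0$ is a filler, so $\kappa$ is smooth. The last claim follows from proposition~\ref{p:fvm}.
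\end{proof}

\subsection{Proofs for section~\ref{s:sections}}

\begin{proof}[Proof of lemma~\ref{l:games}]
We use the description in section~\ref{s:comonads}. The embeddings into a coalgebra $Y$ are, up to isomorphism, the inclusions of its down-closed substructures, which contain the root in the case of $\Mk$. Hence the path embeddings are the inclusions of branches, and there is a least one. Compatible morphisms on the branches glue to a unique function on $Y$. It preserves relations because every related tuple lies on a branch, and the remaining structure because it does so on each ${\downarrow}y$. So $Y$ is the colimit of its branches. Finally, two morphisms that agree at $y$ agree on ${\downarrow}y$, so the substructure on which they agree is their equaliser.
\end{proof}

The same proof covers the variants with sorts and constants used in~\cite{JMS22}, once the constants are included in every branch.

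\begin{proof}[Proof of lemma~\ref{l:section}]
Choose a representative $n\colon N\embed Y$ for each node of the tree of path embeddings into $Y$. By induction on height, we choose $d_n\colon N\to X$ with $f\circ d_n=n$, extending the morphisms chosen below $n$.

If $n$ lies below $f\circ m$, say $n=f\circ m\circ a$, put $d_n=m\circ a$. These choices are compatible, since $a$ is unique, and they include the root. Any other $n$ has an immediate predecessor $n'=n\circ h$. Both $h$ and $d_{n'}$ are embeddings by cancellation, so we may take for $d_n$ a filler of the square $f\circ d_{n'}=n\circ h$.

The $d_n$ form a cocone, which induces $s\colon Y\to X$ with $s\circ n=d_n$. We have $f\circ s\circ n=n$ for all $n$, so $f\circ s=\id$. Taking $n$ to represent $f\circ m$ gives $s\circ f\circ m=m$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:sections}]
Let $f\colon X\to Y$ be an open pathwise-embedding and $e\colon P\embed\lop X$ a path embedding. Take $m$ from (S0), and take $s$ from lemma~\ref{l:section} in each component. Then
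\[
\lop s\circ\lop f\circ e=e\qquad\text{and}\qquad\lop f\circ\lop s=\id.
\]
Hence $\lop f\circ e$ is an embedding by cancellation, and $\lop s\circ g$ is a filler for any square $\lop f\circ e=g\circ h$.
\end{proof}

\subsection{Proof for section~\ref{s:tc}}

\begin{proof}[Proof of proposition~\ref{p:tc}]
We first check that $\kappa_A$ preserves $R$; the other relations are unaffected by $H$. Let $(u,v)$ be $R$-related in $\Pk HA$, and let $a_0,\dots,a_j$ be an $R$-walk in $A$ from $\eps(u)$ to $\eps(v)$, with $j\geq1$. If $j=1$, then $(u,v)$ is related in $\Pk A$. Otherwise, let $w_0$ be the longer of $u$ and $v$, and let $p_0$ and $q$ be the last pebbles of $u$ and $v$ respectively. For $0<i<j$, obtain $w_i$ from $w_{i-1}$ by appending $a_i$ with a pebble $p_i\notin\{p_{i-1},q\}$, which is possible as $k\geq3$. Then $u,w_1,\dots,w_{j-1},v$ is an $R$-walk in $\Pk A$, as required. Naturality, (F1) and (F2) hold trivially on underlying functions.

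For (S0), let $P$ be a non-empty path with top element $y$; the empty path is trivial. By~\eqref{eq:x}, the word $\alpha(x(y))$ lists the images under $x$ of the elements of $P$. So the image of $x$ is the branch ${\downarrow}x(y)$ of $X$. Any $t$ fixing this branch satisfies $Ht\circ x=x$. Now apply lemma~\ref{l:games} and theorem~\ref{t:sections}.
\end{proof}

\subsection{Proof for section~\ref{s:courcelle}}

\begin{proof}[Proof of theorem~\ref{t:courcelle}]
Let $T_\sigma$ be the finite set of classes of the equivalence relation generated by $\sim_\sigma$. The relations $\sim_\sigma$ are reflexive and symmetric, and every operation preserves them by proposition~\ref{p:fvm}. Changing one argument by one step at a time, we see that every operation induces a function on the sets $T_\sigma$. By the fourth condition, the class of a structure determines whether its $\tau$-reduct is in $\Delta$.

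The algorithm stores the classes of the generators, the induced functions, and the classes whose reducts are in $\Delta$. These are finite tables that do not depend on the input. It evaluates the input term bottom-up, with one table lookup for each symbol, and tests the class obtained at the root.
\end{proof}

\end{document}
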